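\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Well-posedness by a single Brownian motion]{A single Brownian motion restores well-posedness of the evolutionary $p$-Laplace equation with measurable potential}
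\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the scalar evolutionary $p$-Laplace equation with a potential shifted along one real fractional Brownian motion. For every $p>1$, every dimension, every Hurst parameter $H\in(0,1)$ and every bounded Borel potential, almost every path yields exactly one weak solution. Davie's theorem thus holds for degenerate parabolic equations with a noise that is constant in space. For distributional potentials of regularity $\alpha>\frac12-\frac1{2H}$ we prove strong existence, pathwise uniqueness and H\"older stability, and we show that stability fails below this threshold. The method applies to a large class of order preserving evolutions.
\end{abstract}
\maketitle

\section{Introduction}
Fix a bounded Lipschitz domain $\Omega\subset\R^d$, a time $T>0$ and an exponent $p\in(1,\infty)$, and put $S(\xi)=|\xi|^{p-2}\xi$. This paper concerns the scalar equation
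\begin{equation}\label{eq:main}
\begin{aligned}
\partial_t u-\Div S(\nabla u)&=b(t,x,u-w_t)&&\text{on }[0,T]\times\Omega,\\
u(0,\cdot)&=u_0&&\text{on }\Omega,
\end{aligned}
\end{equation}
with homogeneous Dirichlet or Neumann conditions. The energy space is $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$ in the first case and $V=W^{1,p}(\Omega)\cap L^2(\Omega)$ in the second. The path $w:[0,T]\to\R$ does not depend on $x$, and we abbreviate the right hand side by $b(u-w)$. For $w=0$, a single jump of $b$ can destroy existence or uniqueness. We ask whether a typical Brownian path restores both.

\subsection*{What monotone operator theory provides}
Problem \eqref{eq:main} was introduced, for systems, by Bechtold and Wichmann \cite{BW22}. Combining energy estimates with the sewing lemma, they obtained solutions for singular integrable potentials when $w$ has a local time with one Sobolev derivative. Brownian motion does not meet this requirement. In \cite{BW24} they extended existence to distributional potentials, again for sufficiently regularizing paths.

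Uniqueness is a different matter. In \cite{BW22} it is proved for nonincreasing $b$, where it owes nothing to the noise. In \cite{BW24} it is left open outside the additive and the linear case. The obstruction is that the change of variables of Zvonkin \cite{Zvo}, which removes an irregular drift from an SDE, destroys the monotonicity of the $p$-Laplace operator. Girsanov's theorem cannot remove the drift either, because the noise moves the solution in only one of infinitely many directions.

\subsection*{Uniqueness by tilting in a nutshell}
We do not try to remove the drift. Let $b$ be bounded and let $w$ be a fractional Brownian motion. Suppose that $u$ is an adapted solution, and that $\tilde u$ is an adapted solution for the tilted path $w_t-ct$, where $c>0$ is small. Put $Y_t=\tilde u_t+ct$ and $z=u-Y$. Testing with $z_+$ gives
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm{z_+}_{L^2}^2\le\big(z_+,b(u-w)-b(Y-w)\big)-c\norm{z_+}_{L^1}.
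\]
By the maximum principle, $u_t$ and $Y_t$ can be predicted at time $t-\ell$ up to an error of order $\ell$. The uncertainty in $w_t$ at that time has the larger order $\ell^H$. Conditioning successively at the lags $h,h/2,h/4,\dots$ leads to
\[
\E\big(z_+,b(u-w)-b(Y-w)\big)\lesssim h^{-H}\E\norm{z_+}_{L^2}^2+h^{1-H}\E\norm{z_+}_{L^1}.
\]
The last term has the wrong homogeneity for Gronwall's lemma, but for small $h$ the tilt absorbs it. Hence $u\le Y$. Every solution is therefore trapped between solutions for the two tilted paths $w_t\pm ct$. By the Cameron--Martin theorem, the expectations of these two barriers differ by $O(c)$. Letting $c\to0$ gives uniqueness.

\subsection*{Application to the $p$-Laplace equation}
From now on $w$ is a real fractional Brownian motion with Hurst parameter $H\in(0,1)$. The case $H=1/2$ is Brownian motion. We write $b^n$ for the Gaussian mollification of $b$ in its last variable, with variance $1/n$.

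\begin{theorem}[Path-by-path well-posedness]\label{thm:bounded}
Let $p\in(1,\infty)$, $d\ge1$, $H\in(0,1)$ and $u_0\in L^2(\Omega)$. Let $b:[0,T]\times\Omega\times\R\to\R$ be bounded and Borel measurable. Then for almost every path $w$, problem \eqref{eq:main} has exactly one weak solution
\[
u\in C([0,T];L^2(\Omega))\cap L^p(0,T;V).
\]
This solution is adapted to $w$. The solutions $v^n$ with potentials $b^n$ satisfy $\E\sup_t\norm{v^n_t-u_t}_{L^2}^2\to0$.
\end{theorem}

Uniqueness holds here among all weak solutions of the deterministic problem obtained by fixing $w$. The exceptional null set depends on $b$ and $u_0$.

For distributional $b$ we measure regularity in the Besov space $\C^\alpha=B^\alpha_{\infty,\infty}(\R)$, uniformly in $(t,x)$. As in \cite{ABLM,BM24}, solutions are sought in a class in which the drift can be defined. We call an adapted process \emph{admissible} if over a time $\ell$ it deviates from the flow without potential by $O(\ell^{(1+H)/2})$ in all moments; see Definition \ref{def:regularized}.

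\begin{theorem}[Distributional potentials]\label{thm:distr}
Let $p\in(1,\infty)$, $d\ge1$, $H\in(0,1)$ and $u_0\in L^q(\Omega)$, where $2\le q<\infty$ and $q>d/p$. Let $b$ be a potential of regularity $\alpha<0$ with
\begin{equation}\label{eq:range}
\alpha>\frac12-\frac1{2H}.
\end{equation}
Then there is exactly one admissible process $u$ with paths in $L^p(0,T;V)$ such that almost surely, for all $t$,
\begin{equation}\label{eq:weakdistr}
u_t-u_0-\int_0^t\Div S(\nabla u_r)\dd r=\lim_{n\to\infty}\int_0^tb^n(u-w)\dd r\quad\text{in }V'.
\end{equation}
The limit exists in probability in $C([0,T];L^2(\Omega))$ for every admissible $u$. The solution is adapted to $w$ and is the limit of the solutions with potentials $b^n$.

Moreover, there is $\varepsilon>0$ such that the solutions $u,\tilde u$ for data $(u_0,b)$, $(\tilde u_0,\tilde b)$ of norm at most $R$ in $L^q\times\C^\alpha$ satisfy
\begin{equation}\label{eq:stability}
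\E\sup_{t\le T}\norm{u_t-\tilde u_t}_{L^2}^2\le C_R\big(\norm{u_0-\tilde u_0}_{L^\infty}+\norm{b-\tilde b}_{\C^\alpha}\big)^\varepsilon.
\end{equation}
\end{theorem}

The following examples show what the noise achieves and where its effect ends. They are verified in the Appendix.

\begin{example}\label{ex:main}
Let $u_0=0$.
\begin{enumerate}
\item\label{it:ill} For $w=0$, problem \eqref{eq:main} has infinitely many solutions if $b=\one_{(0,\infty)}$, and none if $b=\one_{(-\infty,0]}-\one_{(0,\infty)}$. For almost every Brownian path it has exactly one solution in both cases.
\item\label{it:sing} Let $b(\xi)=-|\xi|^{\eta-1}\xi\one_{\{|\xi|\le K\}}$ with $\eta\in(-2,0)$, understood as a principal value. Theorem \ref{thm:distr} applies if $H<1/(1-2\eta)$. For the scalar equation, \cite[Example 1.2]{BW22} states existence if $\eta>-1/2$ and $H<1/(2-4\eta)$.
\item\label{it:sharp} The threshold \eqref{eq:range} is optimal for stability. Take Neumann conditions and
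\[
g^n(t,\xi)=n^{\frac1{2H}-\frac12}\cos\big(n\xi+n^{1/H}t\big).
\]
Then $g^n\to0$ in $\C^\alpha$ for every $\alpha<\frac12-\frac1{2H}$, but the corresponding solutions satisfy $\E u^n_t\to-c_*t$ for a constant $c_*>0$.
\end{enumerate}
\end{example}

\begin{rem}
Both theorems follow from Theorem \ref{thm:abstract}, which concerns general order preserving evolutions. In particular, Theorem \ref{thm:bounded} has a counterpart for the total variation flow and for the fractional $p$-Laplace equation.

The restriction to scalar equations is essential for the stated ranges. Spatially constant solutions of the Neumann system solve an SDE. Hess-Childs and Rowan \cite{HR} showed that pathwise uniqueness for SDEs in $\R^2$ can fail for bounded drifts if $H>1/2$, and for drifts of any negative regularity if $H=1/2$. We do not settle the case of systems with bounded potential and Brownian noise. Nor do we prove path-by-path uniqueness in Theorem \ref{thm:distr}.
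\end{rem}

\subsection*{Remarks on the literature}
For Brownian SDEs with bounded drift, strong well-posedness is due to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}, and path-by-path uniqueness to Davie \cite{Dav}. Bass and Chen \cite{BC} treated scalar autonomous drifts of regularity $\alpha>-1/2$. For fractional noise, path-by-path uniqueness holds if $\alpha>1-1/(2H)$ \cite{CG,GG}, which excludes discontinuous drifts when $H>1/2$; see \cite{SM} for the sign drift in that regime. For $H\le1/2$, Butkovsky and Mytnik \cite{BM24} proved uniqueness in law for SDEs under \eqref{eq:range}, and pathwise uniqueness for scalar SDEs in part of this range.

For parabolic equations, Gy\"ongy and Pardoux \cite{GP} treated bounded drifts for the one dimensional heat equation with space-time white noise. Path-by-path uniqueness was added in \cite{BM19} and distributional drifts in \cite{ABLM}. Results in Hilbert spaces include \cite{DFPR,ABGS,ABOS}. All of these use a linear leading operator and infinitely many independent noises. We know of no earlier theorem in which finitely many Brownian motions restore uniqueness for every bounded measurable reaction term, even when $p=2$.

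Several of our tools have precedents. Comparison was combined with Girsanov's theorem in \cite{GP,NO}, where the change of measure removes the whole drift. Adding a small control and paying for it by a change of measure is the generalized coupling strategy of \cite{KS,BM24}, which yields uniqueness in law. There the control is a feedback acting in every direction. Here it is a deterministic constant, and the order structure replaces the missing directions. Our conditioning argument is a fixed-time relative of L\^e's stochastic sewing lemma \cite{Le}, and measuring regularity by prediction errors follows Gerencs\'er \cite{Ger}. The passage to path-by-path uniqueness adapts an occupation estimate from \cite{Dav} and a truncation from the theory of extremal solutions \cite{CLM}.

\subsection*{Outline of the paper}
Section \ref{sec:setup} sets up the framework and states the general theorem. Section \ref{sec:apriori} contains the conditioning lemma and the a priori bounds. Section \ref{sec:comparison} compares solutions for tilted paths and deduces a stability estimate that is uniform in the mollification. Section \ref{sec:limit} proves existence and uniqueness. The Appendix verifies Example \ref{ex:main} and supplies two deterministic facts about the $p$-Laplace flow.

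\section{Mathematical setup}\label{sec:setup}
The symbol $\lesssim$ denotes an inequality up to a constant, and $\eqsim$ a two-sided one. Constants may always depend on $H$, $T$, $\Omega$ and the exponents involved.

\subsection*{The noise}
We work on a probability space with a complete filtration $(\F_t)$ and write $\E_s=\E[\,\cdot\,|\F_s]$. The fractional Brownian motion $w$ is adapted, and for $s<t$
\begin{equation}\label{eq:lnd}
w_t-\E_sw_t\text{ is Gaussian, independent of $\F_s$, with variance}\gtrsim(t-s)^{2H}.
\end{equation}
This local nondeterminism holds for the completed filtration of $w$, and more generally for every $(\F_t)$-fractional Brownian motion in the sense of \cite{NO}.

The function $t\mapsto t$ belongs to the Cameron--Martin space of $w$ for every $H$ \cite{NVV}. Thus the law of $w^\lambda_t:=w_t-\lambda t$ has a density $\exp(\lambda\Xi-\frac12\lambda^2\E\Xi^2)$ with respect to the law of $w$, where $\Xi$ is a centred Gaussian variable. By the Cauchy--Schwarz inequality, every Borel functional $\Phi$ satisfies
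\begin{equation}\label{eq:CM}
|\E\Phi(w^\lambda)-\E\Phi(w)|\lesssim|\lambda|\,\big(\E\Phi(w)^2\big)^{1/2},\qquad|\lambda|\le1.
\end{equation}

\subsection*{Function spaces}
We write $\norm{\cdot}_m$ for the norm of $L^m_x=L^m(\Omega)$ and $(f,g)=\int_\Omega fg\dd x$. Spaces over $[0,T]$ are denoted by $C_tL^2_x$, $L^2_tL^2_x$ and so on, and $\LL^m=L^m(\PP\otimes\mathrm dx)$.

Let $G_r$ be convolution on $\R$ with the Gaussian density of variance $r$. For $\alpha<0$ we use the norm
\[
\norm{g}_{\C^\alpha}=\sup_{0<r\le1}r^{-\alpha/2}\norm{G_rg}_{L^\infty(\R)}.
\]
For $\beta<\alpha$ and $r\le1$, standard heat kernel bounds give
\begin{equation}\label{eq:heat}
\norm{(G_rg)'}_{L^\infty}\lesssim r^{\frac{\alpha-1}2}\norm g_{\C^\alpha},\qquad\norm{G_rg-g}_{\C^\beta}\lesssim r^{\frac{\alpha-\beta}2\wedge1}\norm g_{\C^\alpha}.
\end{equation}
A \emph{potential of regularity $\alpha$} is a family of distributions $b(t,x,\cdot)$ such that each $G_rb$ is jointly Borel and $\norm b_{\C^\alpha}:=\sup_{t,x}\norm{b(t,x,\cdot)}_{\C^\alpha}<\infty$. A potential is \emph{regular} if it is a bounded Borel function that is Lipschitz in the last variable, uniformly in $(t,x)$. The mollifications $b^n=G_{1/n}b$ are regular.

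Given $\alpha<0$ satisfying \eqref{eq:range}, we fix $\beta\in(\frac12-\frac1{2H},\alpha)$ and set
\begin{equation}\label{eq:exponents}
a=-\beta H,\qquad\tau=\frac{1+H}2,\qquad4\kappa=\tau-a-H=1-a-\tau>0.
\end{equation}
For a bounded potential any such $\alpha$ and $\beta$ will do.

\subsection*{Completely contractive evolutions}
The next definition isolates what we use about the equation without potential. It is modelled on the completely accretive operators of B\'enilan and Crandall \cite{BeC91}.

\begin{definition}\label{def:evolution}
A completely contractive evolution assigns to $s\in[0,T]$, $y\in L^2_x$ and $f\in L^2_tL^2_x$ a function $u=\U_s(y,f)\in C([s,T];L^2_x)$ with the following properties.
\begin{enumerate}
\item (Flow) We have $u_s=y$, and $u=\U_r(u_r,f)$ on $[r,T]$ for every $r\ge s$.
\item (Comparison) Let $v=\U_s(y',f')$, let $k,c\ge0$ and put $z_t=u_t-v_t-k-c(t-s)$. If $j$ is convex, vanishes on $(-\infty,0]$ and has a Lipschitz derivative, then
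\begin{equation}\label{eq:kato}
\int_\Omega j(z_t)\dd x\le\int_\Omega j(z_s)\dd x+\int_s^t\big(j'(z_r),f_r-f'_r-c\big)\dd r.
\end{equation}
\end{enumerate}
We write $\U=\U_0$, and $P_{s,t}y=\U_s(y,0)_t$ for the unforced flow.
\end{definition}

Weak solutions of $\partial_tu-\Div\mathbf a(t,x,\nabla u)=f$ form such an evolution, under either boundary condition, for every monotone Carath\'eodory field $\mathbf a$ with the usual $p$-growth and coercivity \cite{Lio}. Indeed, $j'(z)$ is a valid test function because $k+c(t-s)\ge0$, and the diffusion contributes $j''(z)(\mathbf a(\nabla u)-\mathbf a(\nabla v))\cdot\nabla z\ge0$. We will also use the \emph{trivial evolution} $y+\int_s^tf_r\dd r$.

Applying \eqref{eq:kato}, also with $u$ and $v$ exchanged, gives
\begin{align}
\norm{u_t-v_t}_2&\le\norm{y-y'}_2+\int_s^t\norm{f_r-f'_r}_2\dd r,\label{eq:L2}\\
\norm{u_t-P_{s,t}u_s}_\infty&\le(t-s)\norm f_{L^\infty_tL^\infty_x},\label{eq:max}\\
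\norm{(P_{s,t}y-P_{s,t}y'-k)_+}_m&\le\norm{(y-y'-k)_+}_m,\qquad2\le m\le\infty.\label{eq:Lm}
\end{align}
For \eqref{eq:max} take $c=\norm f_{L^\infty_tL^\infty_x}$. For \eqref{eq:Lm} approximate $z_+^m$ from below. In particular $P_{s,t}$ does not increase distances in $L^m_x$. If $y-y'$, $f$ and $f'$ are bounded, then so is $z$, and \eqref{eq:kato} holds with $j(z)=z_+^m$ for all $m\in[2,\infty)$.

We will use two additional properties. The evolution is \emph{smoothing} if $P_{s,t}0=0$ and there are $q\in[2,\infty)$, $\theta\in(0,1)$ and $L\ge1$ with
\begin{equation}\label{eq:smoothing}
[P_{s,t}y]_{C^\theta(\overline\Omega)}\le L(t-s)^{-L}(1+\norm y_q)^L.
\end{equation}
It is a \emph{compact gradient flow} if it solves $\partial_tu+\partial\mathcal J(u)\ni f$, where $\mathcal J:L^2_x\to[0,\infty]$ is convex, lower semicontinuous and densely defined, $\mathcal J(0)=0$, and the sets $\{\mathcal J+\norm\cdot_2\le R\}$ are relatively compact in $L^1_x$. The $p$-Laplace flow is a compact gradient flow by Rellich's theorem. Other completely contractive examples are the total variation flow \cite{ACM} and the fractional $p$-Laplace flow with zero exterior values.

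\subsection*{Solution concepts}
\begin{definition}[Classical]
Let $b$ be bounded and Borel, and let $w$ be a fixed continuous path. A classical solution is a function $u\in C_tL^2_x$ with $u=\U(u_0,b(u-w))$.
\end{definition}

For the $p$-Laplace flow these are exactly the weak solutions of \eqref{eq:main}. If $b$ is regular, \eqref{eq:L2} and Picard iteration give a unique classical solution. It depends on $w$ continuously and without anticipation.

\begin{definition}[Regularized]\label{def:regularized}
An adapted process $u$ with paths in $C_tL^2_x$ and deterministic initial value is admissible if for all $m\in[2,\infty)$
\[
K_m(u):=\sup_{0\le s<t\le T}(t-s)^{-\tau}\norm{u_t-P_{s,t}u_s}_{\LL^m}<\infty.
\]
It is a regularized solution if in addition $u^n:=\U(u_0,b^n(u-w))$ satisfies $\sup_t\norm{u^n_t-u_t}_{\LL^2}\to0$.
\end{definition}

\begin{theorem}\label{thm:abstract}
Let $\U$ be a completely contractive evolution and assume one of the following.
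\begin{itemize}
\item[(B)] The potential $b$ is bounded and Borel, and $u_0\in L^2_x$.
\item[(D)] The evolution is smoothing, $u_0\in L^q_x$, and $b$ has regularity $\alpha<0$ satisfying \eqref{eq:range}.
\end{itemize}
Then there is exactly one regularized solution. It is adapted to $w$, and it is the limit in $L^2(\PP;C_tL^2_x)$ of the classical solutions with potentials $b^n$. In case (D) it satisfies \eqref{eq:stability}.

In case (B), the regularized solutions are exactly the adapted processes whose paths are almost surely classical solutions. If moreover $\U$ is a compact gradient flow, then for almost every path $w$ there is exactly one classical solution.
\end{theorem}

\begin{rem}
Further additive noise does no harm. Let $b$ be bounded and Borel, let $Z\in C([0,T];V)$, and consider the Neumann problem
\[
\mathrm du=\Div S(\nabla u)\dd t+b(t,x,u)\dd t+\mathrm dZ_t-\mathrm dw_t.
\]
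The function $u-Z+w$ solves an equation covered by case (B), with $\mathbf a(t,x,\xi)=S(\xi+\nabla Z_t(x))$ and potential $b(t,x,\cdot+Z_t(x))$. So there is a unique adapted solution for every path $Z$.
\end{rem}

\section{A priori bounds by successive conditioning}\label{sec:apriori}
We quantify how well a random field $X\in\LL^2$ can be predicted before time $t$ by
\[
[X]_{m,t}=\sup_{0\le s<t}(t-s)^{-\tau}\norm{X-\E_sX}_{\LL^m}.
\]
For every $\F_s$-measurable $X'$ and $1\le m\le\infty$,
\begin{equation}\label{eq:best}
\norm{X-\E_sX}_{\LL^m}\le2\norm{X-X'}_{\LL^m}.
\end{equation}
In particular $[u_t]_{m,t}\le2K_m(u)$ for admissible $u$. At a fixed time $t$ we write $g(X-w_t)$ for the field $x\mapsto g(t,x,X(x)-w_t)$.

\begin{lemma}\label{lem:conditioning}
Let $g$ be regular, $0<h\le t\le T$ and $m\ge2$. Put $\ell_n=2^{-n}h$ and write $X^{(n)}=\E_{t-\ell_n}X$. Let $X,Y\in\LL^2$ satisfy $[X]_{m,t}+[Y]_{m,t}<\infty$.
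\begin{enumerate}
\item If $\zeta^{(n)}\to\zeta$ in $\LL^1$, then
\begin{multline}\label{eq:one}
\big|\E\big(\zeta,g(X-w_t)\big)\big|\lesssim\norm g_{\C^\beta}\Big(h^{-a}\norm\zeta_{\LL^1}+\sum_{n\ge0}\ell_n^{-a}\norm{\zeta^{(n+1)}-\zeta^{(n)}}_{\LL^1}\\
+\sum_{n\ge0}\ell_n^{-a-H}\norm{\zeta^{(n)}(X^{(n+1)}-X^{(n)})}_{\LL^1}\Big).
\end{multline}
\item Suppose that $z=X-Y\in\LL^m$ and $E\in\F_{t-h}$. Put $\phi(z)=z_+^{m-1}$ and $\Delta_n=|X^{(n+1)}-X^{(n)}|+|Y^{(n+1)}-Y^{(n)}|$. Then
\begin{multline}\label{eq:two}
\big|\E\one_E\big(\phi(z),g(X-w_t)-g(Y-w_t)\big)\big|\lesssim\norm g_{\C^\beta}\Big(h^{-a-H}\E\one_E\norm{z_+}_m^m\\
+\sum_{n\ge0}\ell_n^{-a-H}\E\one_E\big(\phi(z^{(n)})+\phi(z^{(n+1)}),\Delta_n\big)\Big).
\end{multline}
Moreover, for every $n$,
\begin{equation}\label{eq:jensen}
\E\one_E\norm{\phi(z^{(n)})}_1\le\E\one_E\norm{\phi(z)}_1.
\end{equation}
\end{enumerate}
\end{lemma}

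\begin{proof}
Let $\sigma_n$ be the variance of $w_t-\E_{t-\ell_n}w_t$ and define
\[
B_n(\xi)=\big(G_{\sigma_n}g(t,x,\cdot)\big)(\xi-\E_{t-\ell_n}w_t).
\]
By \eqref{eq:lnd}, we have $\E_{t-\ell_n}g(X'-w_t)=B_n(X')$ for every $\F_{t-\ell_n}$-measurable $X'$. By \eqref{eq:lnd} and \eqref{eq:heat},
\[
|B_n|\lesssim\ell_n^{-a}\norm g_{\C^\beta},\qquad|B_n'|\lesssim\ell_n^{-a-H}\norm g_{\C^\beta}.
\]

For the first claim let $e_n=\E(\zeta^{(n)},g(X^{(n)}-w_t))$. Since $g$ is bounded and Lipschitz, $e_n$ converges to the quantity we want to estimate. We have $e_0=\E(\zeta^{(0)},B_0(X^{(0)}))$. Conditioning both $e_n$ and $e_{n+1}$ on $\F_{t-\ell_{n+1}}$ gives
\[
e_{n+1}-e_n=\E\big(\zeta^{(n+1)}-\zeta^{(n)},B_{n+1}(X^{(n+1)})\big)+\E\big(\zeta^{(n)},B_{n+1}(X^{(n+1)})-B_{n+1}(X^{(n)})\big).
\]
Summing over $n$ proves \eqref{eq:one}.

For the second claim let $e_n$ be the expectation on the left of \eqref{eq:two} with $X,Y$ replaced by $X^{(n)},Y^{(n)}$. Again $e_n$ converges to the desired quantity. With $\Psi_n(\xi,\eta)=\phi(\xi-\eta)(B_n(\xi)-B_n(\eta))$ we have $e_0=\E\one_E\int_\Omega\Psi_0(X^{(0)},Y^{(0)})\dd x$ and
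\[
e_{n+1}-e_n=\E\one_E\int_\Omega\Psi_{n+1}(X^{(n+1)},Y^{(n+1)})-\Psi_{n+1}(X^{(n)},Y^{(n)})\dd x.
\]
Since $|z|\phi'(z)=(m-1)\phi(z)$,
\[
|\Psi_n(\xi,\eta)|\le\sup|B_n'|\,(\xi-\eta)_+^m,\qquad|\nabla\Psi_n(\xi,\eta)|\lesssim\sup|B_n'|\,\phi(\xi-\eta).
\]
On a segment, $\phi(\xi-\eta)$ is largest at an endpoint. The mean value theorem therefore bounds $e_{n+1}-e_n$ by the $n$-th summand in \eqref{eq:two}. The bound for $e_0$ and \eqref{eq:jensen} follow from the conditional Jensen inequality, because $z_+^m$ and $\phi$ are convex and $E\in\F_{t-\ell_n}$.
\end{proof}

The estimate \eqref{eq:one} suggests a weak norm for forcing terms:
\[
\norm f_*=\sup_{0<t\le T}t^a\sup\big\{\E(\zeta,f_t):\ \norm\zeta_{\LL^2}+[\zeta]_{2,t}\le1\big\}.
\]

\begin{cor}\label{cor:weaknorm}
Let $u,v$ be admissible with $K_2(u),K_2(v)\le R$. For regular $g$ and $r\in(0,1]$,
\begin{align}
\norm{g(u-w)}_*&\le C_R\norm g_{\C^\beta},\label{eq:weak1}\\
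\norm{g(u-w)-g(v-w)}_*&\le C_R\norm g_{\C^\alpha}\Big(r^{\frac{\alpha-\beta}2\wedge1}+r^{\frac{\alpha-1}2}\sup_t\norm{u_t-v_t}_{\LL^2}\Big).\label{eq:weak2}
\end{align}
If $b$ is bounded and Borel, then $b^n(u-w)\to b(u-w)$ almost everywhere with respect to $\PP\otimes\mathrm dt\otimes\mathrm dx$.
\end{cor}

\begin{proof}
Take $h=t$ in \eqref{eq:one}. Both sums converge because $\tau>a+H$, which gives \eqref{eq:weak1}. For \eqref{eq:weak2} write $g=(g-G_rg)+G_rg$, apply \eqref{eq:weak1} to the first part, and use \eqref{eq:heat}.

The last claim does not involve $\beta$, so we may take $\beta>-1$. Fix $t>0$ and let $X=u_t$. For almost every $x$, the sum $\sum_n\ell_n^{-a-H}\E|X^{(n)}(x)-X(x)|$ is finite. At such $x$, the proof of \eqref{eq:one} with $\zeta=1$ and without integration in space gives
\[
|\E g(u_t(x)-w_t)|\le C_{t,x}\norm g_{\C^\beta}\lesssim C_{t,x}\norm g_{L^{1/|\beta|}(\R)},\qquad g\in C_c^\infty(\R).
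\]
Hence $u_t(x)-w_t$ has a density. Since $b^n(t,x,\cdot)\to b(t,x,\cdot)$ Lebesgue almost everywhere, the claim follows.
\end{proof}

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $g$ be regular, $u_0\in L^2_x$ and $m\in[2,\infty)$.
\begin{enumerate}
\item\label{it:ap1} Let $X$ be continuous and adapted, with $X_t\in\LL^2$ for all $t$. Then $u=\U(u_0,g(X-w))$ satisfies
\[
K_m(u)\lesssim\norm g_{\C^\beta}\big(1+\sup_t[X_t]_{m,t}\big).
\]
\item\label{it:ap2} If $\norm g_{\C^\beta}\le R$, the classical solution $v$ with potential $g$ satisfies $K_m(v)\le C_{m,R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\U(u_0,g(X-w))$ and $h_0\in(0,T]$. Let $K$ and $Q$ be the smallest constants such that, whenever $0<t-s\le h_0$,
\[
\norm{u_t-P_{s,t}u_s}_{\LL^m}\le K(t-s)^\tau,\qquad\norm{X_t-\E_sX_t}_{\LL^m}\le Q(t-s)^\tau.
\]
By \eqref{eq:max}, $K$ is finite. We may assume that $Q$ is finite too.

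Fix $s$ and put $z_r=u_r-P_{s,r}u_s$. For $h=r-s\le h_0$ and $\ell\le h$, the definition of $K$ and \eqref{eq:best} give $\norm{z_r}_{\LL^m}\le Kh^\tau$ and $\norm{z_r-\E_{r-\ell}z_r}_{\LL^m}\le2K\ell^\tau$. Hence $\zeta=|z_r|^{m-2}z_r$ satisfies, with $m'=m/(m-1)$,
\[
\norm\zeta_{\LL^{m'}}\le(Kh^\tau)^{m-1},\qquad\norm{\zeta-\E_{r-\ell}\zeta}_{\LL^{m'}}\lesssim(Kh^\tau)^{m-2}K\ell^\tau.
\]
Now \eqref{eq:one} and H\"older's inequality yield
\[
\big|\E\big(\zeta,g(X_r-w_r)\big)\big|\lesssim\norm g_{\C^\beta}(Kh^\tau)^{m-1}\big(h^{-a}+Qh^{\tau-a-H}\big).
\]
By \eqref{eq:kato}, $\norm{z_t}_{\LL^m}^m$ is at most $m$ times the integral of the left hand side over $r\in[s,t]$. Since $\tau>H$ and $1-a-\tau=4\kappa$, we obtain $K^m\lesssim\norm g_{\C^\beta}K^{m-1}h_0^{4\kappa}(1+Q)$, that is,
\[
K\lesssim\norm g_{\C^\beta}h_0^{4\kappa}(1+Q).
\]
The choice $h_0=T$ proves the first claim.

In the second claim $X=u=v$, so $Q\le2K$. Choosing $h_0$ small in terms of $m$ and $R$ gives $K\le1$. Longer intervals are covered by the inequality
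\begin{equation}\label{eq:subadd}
\norm{u_t-P_{s,t}u_s}_m\le\norm{u_t-P_{r,t}u_r}_m+\norm{u_r-P_{s,r}u_s}_m,\qquad s\le r\le t,
\end{equation}
which follows from \eqref{eq:Lm}.
\end{proof}

\section{Robust comparison for the mollified problem}\label{sec:comparison}
We now carry out the tilting argument for approximate solutions. Fix $R\ge1$, constants $(R_m)_{m\ge2}$, and a regular potential $g$ with $\norm g_{\C^\alpha}\le R$. In case (B) we assume $|g|\le R$. In case (D) we assume that $\U$ is smoothing and that $\norm{u_0}_q\le R$. Constants in this section may depend on $R$, on $(R_m)$ and on the constants in \eqref{eq:smoothing}, but not otherwise on $g$.

For $|\lambda|\le1$ and $\delta\in[0,1]$, let $\A(\lambda,\delta)$ be the set of processes $X_t=u_t+\lambda t$ such that $u=\U(y,f)$ for some $y\in L^2_x$ and some bounded progressively measurable $f$, and
\[
\norm{y-u_0}_\infty\le\delta,\qquad\norm{f-g(X-w)}_*\le\delta,\qquad K_m(u)\le R_m\ \text{ for all }m.
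\]
In case (B) we also require $|f|\le R$.

\begin{lemma}[Comparison]\label{lem:comparison}
For every sufficiently small $c>0$ there is $\delta(c)>0$, independent of $g$, such that all $X\in\A(\lambda,\delta(c))$ and $Y\in\A(\lambda+c,\delta(c))$ satisfy
\[
\sup_t\norm{(X_t-Y_t)_+}_{\LL^1}\lesssim c.
\]
In case (D) one can take $\delta(c)$ to be a power of $c$.
\end{lemma}

\begin{proof}
Let $X\in\A(\lambda,\delta)$ and $Y\in\A(\lambda+c,\delta)$ come from $u=\U(y,f)$ and $v=\U(y',f')$. Then $z_t:=X_t-Y_t=u_t-v_t-ct$. By \eqref{eq:Lm} and the bounds on $K_m$, we have $\norm{z_t}_{\LL^m}+[z_t]_{m,t}\le C_m$ for every $m$. With $\phi(z)=z_+^{m-1}$, inequality \eqref{eq:kato} reads
\begin{equation}\label{eq:energy}
\norm{(z_t)_+}_m^m\le\norm{(z_s)_+}_m^m+m\int_s^t\big(\phi(z_r),g(X_r-w_r)-g(Y_r-w_r)-c+\rho_r\big)\dd r,
\end{equation}
where the defect $\rho$ satisfies $\norm\rho_*\le2\delta$.

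\emph{Case (B).} Take $m=2$ and $F(t)=\norm{(z_t)_+}_{\LL^2}^2$. By \eqref{eq:max} and \eqref{eq:best}, the increments in Lemma \ref{lem:conditioning} satisfy $\Delta_n\lesssim\ell_n$ pointwise. So \eqref{eq:two} and \eqref{eq:jensen}, used with $h\wedge r$ in place of $h$, give
\[
\E\big((z_r)_+,g(X_r-w_r)-g(Y_r-w_r)\big)\le C(h\wedge r)^{-a-H}F(r)+Ch^{1-a-H}\norm{(z_r)_+}_{\LL^1}.
\]
Choose $h$ with $Ch^{1-a-H}\le c$. The last term is then absorbed by the term $-c$ in \eqref{eq:energy}. Also $|\E((z_r)_+,\rho_r)|\lesssim\delta r^{-a}$. Hence
\[
F(t)\lesssim\delta+\int_0^t(h\wedge r)^{-a-H}F(r)\dd r.
\]
Since $a+H<1$, Gronwall's lemma gives $F\le C(c)\delta$. It remains to choose $\delta(c)\le c^2/C(c)$.

\emph{Case (D).} Here the prediction errors are bounded only in moments. We stop the process once $z_+$ becomes noticeable, with a delay of one time step so that Lemma \ref{lem:conditioning} still applies.

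Fix $m$ with $\kappa m>d(2L+1)/\theta$; in particular $\kappa m>3$. Let $h$ be the largest number with $h^\kappa\le c$ and $T/h\in\mathbb N$, so that $h^\kappa\eqsim c$. Assume $\delta\le h^{\tau(m+1)}$. Put $t_i=ih$ and
\[
E_i=\big\{\norm{(z_{t_l})_+}_m\le h^{\tau-\kappa}\text{ for all }0\le l\le i\big\}.
\]
The events $E_{-1}$ and, for small $h$, $E_0$ are certain. We write $O(h^\infty)$ for a quantity that is $\lesssim h^N$ for every $N$. For $s<t$ we have $z_t\le Z_{s,t}+D_{s,t}$, where
\[
Z_{s,t}=P_{s,t}u_s-P_{s,t}v_s-cs,\qquad D_{s,t}=|u_t-P_{s,t}u_s|+|v_t-P_{s,t}v_s|.
\]
By \eqref{eq:Lm} and admissibility,
\begin{equation}\label{eq:ZD}
\norm{(Z_{s,t})_+}_m\le\norm{(z_s)_+}_m,\qquad\norm{D_{s,t}}_{\LL^N}\le C_N(t-s)^\tau\quad\text{for every }N.
\end{equation}
In Steps 1 and 2 we fix $i\ge1$ and $t\in[t_i,t_{i+1}]$, and we put $s=t_{i-1}$ and $E=E_{i-1}$. Note that $h\le t-s\le2h$ and $E\in\F_{t-h}$.

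\emph{Step 1: a pointwise bound.} Let $\mu=h^{\tau-2\kappa}$, which is at least $h$. All moments of $\norm{u_s}_q+\norm{v_s}_q$ are bounded. So this sum is at most $1/h$ outside an event of probability $O(h^\infty)$, and then $[Z_{s,t}]_{C^\theta}\lesssim h^{-2L}$ by \eqref{eq:smoothing}.

Suppose that in addition $E$ occurs and $Z_{s,t}(x_0)>2\mu$ at some point. Then $Z_{s,t}\ge\mu$ on the part of $\Omega$ within a distance $\eqsim h^{(2L+1)/\theta}$ of $x_0$. As $\Omega$ is Lipschitz, \eqref{eq:ZD} gives
\[
\mu^mh^{d(2L+1)/\theta}\lesssim h^{(\tau-\kappa)m}=\mu^mh^{\kappa m}.
\]
For small $h$ this contradicts the choice of $m$. Thus $Z_{s,t}\le2\mu$ on $E$, outside an event of probability $O(h^\infty)$. By \eqref{eq:ZD}, $D_{s,t}\le\mu$ outside a set of $\PP\otimes\mathrm dx$-measure $O(h^\infty)$. Since all moments of $z_t$ are bounded, we conclude that
\begin{equation}\label{eq:step1}
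\E\one_E\norm{(z_t)_+}_m^m\le3\mu\,\E\one_E\norm{\phi(z_t)}_1+O(h^\infty).
\end{equation}

\emph{Step 2: absorption by the tilt.} We apply \eqref{eq:two} to $X_t$ and $Y_t$. Its first term is estimated by \eqref{eq:step1}, where $\mu h^{-a-H}=h^{2\kappa}$. In the sum, $\Delta_n\le\ell_n^{\tau-2\kappa}$ outside a set of measure $O(\ell_n^\infty)$. By \eqref{eq:jensen} and H\"older's inequality, the $n$-th summand is therefore at most $2\ell_n^{2\kappa}\E\one_E\norm{\phi(z_t)}_1+O(\ell_n^\infty)$. Altogether,
\[
\E\one_E\big(\phi(z_t),g(X_t-w_t)-g(Y_t-w_t)-c\big)\le(Ch^{2\kappa}-c)\,\E\one_E\norm{\phi(z_t)}_1+O(h^\infty).
\]
The bracket is negative for small $c$, because $h^{2\kappa}\le c^2$.

To estimate the defect, let $\zeta=\one_E\phi(z_t)$. By \eqref{eq:best}, $\norm{\zeta-\E_r\zeta}_{\LL^2}\lesssim(t-r)^\tau$ for $r\ge t-h$. For smaller $r$ we use $\norm\zeta_{\LL^2}\lesssim1$. Hence $[\zeta]_{2,t}\lesssim h^{-\tau}$, and
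\[
|\E(\zeta,\rho_t)|\lesssim h^{-\tau}\delta t^{-a}\le h^{\tau m}t^{-a}.
\]

\emph{Step 3: summation.} For $i\ge1$ let $F_i=\E\one_{E_{i-2}}\norm{(z_{t_i})_+}_m^m$. By \eqref{eq:ZD}, $F_1\lesssim h^{\tau m}$. Multiply \eqref{eq:energy} on $[t_i,t_{i+1}]$ by $\one_{E_{i-1}}$ and take expectations. Step 2 and the inclusion $E_{i-1}\subset E_{i-2}$ give
\[
F_{i+1}\le F_i+Ch^{\tau m}\int_{t_i}^{t_{i+1}}t^{-a}\dd t.
\]
So $F_i\lesssim h^{\tau m}$ for all $i$. By Markov's inequality, $\PP(E_{i-1}\setminus E_i)\le h^{-(\tau-\kappa)m}F_i\lesssim h^{\kappa m}$. Summing over $i$, the event $E_{T/h}$ fails with probability $\lesssim h^{\kappa m-1}\le h^2$. A last application of \eqref{eq:ZD}, from the grid point preceding $t$, yields
\[
\norm{(z_t)_+}_{\LL^1}\lesssim h^{\tau-\kappa}+h^\tau+h\lesssim c.\qedhere
\]
\end{proof}

Let $v(w)$ be the classical solution with potential $g$, initial value $u_0$ and path $w$. The process $v(w^\lambda)$ is also the classical solution with path $w$ and potential $g(t,x,\cdot+\lambda t)$, and this potential has the same norms as $g$. By Lemma \ref{lem:apriori}\eqref{it:ap2}, after enlarging the constants $R_m$ if necessary,
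\[
Y^\lambda_t:=v_t(w^\lambda)+\lambda t\quad\text{defines an element of }\A(\lambda,0).
\]

\begin{cor}[Stability]\label{cor:stability}
For all sufficiently small $c>0$, every $X\in\A(0,\delta(c))$ satisfies
\[
\E\sup_t\norm{X_t-v_t(w)}_2^2\lesssim c^{H/4}.
\]
\end{cor}

\begin{proof}
Write $v=v(w)=Y^0$. Estimating $X\vee v$ from above and $X\wedge v$ from below gives
\[
|X-v|\le Y^c-Y^{-c}+\sum_{W\in\{X,v\}}\big((W-Y^c)_++(Y^{-c}-W)_+\big).
\]
At each time, the four positive parts have $\LL^1$-norm $\lesssim c$ by Lemma \ref{lem:comparison}. Applying \eqref{eq:CM} to $\Phi(w)=\int_\Omega(v_t(w)-P_{0,t}u_0)\dd x$ shows that $\E\int_\Omega(Y^c_t-Y^{-c}_t)\dd x\lesssim c$. Hence $\norm{X_t-v_t}_{\LL^1}\lesssim c$. Interpolation with the bound in $\LL^3$ gives $\norm{X_t-v_t}_{\LL^2}^2\lesssim c^{1/2}$.

It remains to move the supremum inside the expectation. For admissible $u$, dyadic chaining with \eqref{eq:subadd} yields
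\begin{equation}\label{eq:chaining}
\Big(\E\sup_{t\in[s,s+\ell]}\norm{u_t-P_{s,t}u_s}_2^2\Big)^{1/2}\le K_2(u)\sum_{n\ge0}2^{n/2}(2^{-n}\ell)^\tau\lesssim K_2(u)\ell^\tau,
\end{equation}
because $\tau>1/2$. Divide $[0,T]$ into $N$ equal intervals and use \eqref{eq:Lm} and \eqref{eq:chaining} on each. This gives
\[
\E\sup_t\norm{X_t-v_t}_2^2\lesssim Nc^{1/2}+N^{1-2\tau}.
\]
Since $2\tau-1=H$, the choice $N\eqsim c^{-1/4}$ finishes the proof.
\end{proof}

\section{Passage to the limit}\label{sec:limit}
We prove Theorem \ref{thm:abstract}, beginning with existence. Let $v^n$ be the classical solution with potential $b^n$. By Lemma \ref{lem:apriori}\eqref{it:ap2}, $\sup_nK_m(v^n)<\infty$ for every $m$. Take $g=b^n$ in Section \ref{sec:comparison}. By \eqref{eq:weak1}, $v^k\in\A(0,\delta)$ with $\delta\lesssim\norm{b^n-b^k}_{\C^\beta}$, and this tends to zero as $n,k\to\infty$ by \eqref{eq:heat}. Corollary \ref{cor:stability} shows that $(v^n)$ is Cauchy in $L^2(\PP;C_tL^2_x)$. Its limit $u$ is adapted to $w$, and it is admissible by Fatou's lemma.

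Put $u^n=\U(u_0,b^n(u-w))$. By Lemma \ref{lem:apriori}\eqref{it:ap1}, $\sup_nK_m(u^n)<\infty$. So $\zeta=u^n_r-v^n_r$ satisfies $\norm\zeta_{\LL^2}+[\zeta]_{2,r}\lesssim1$, and \eqref{eq:kato} gives
\[
\sup_t\norm{u^n_t-v^n_t}_{\LL^2}^2\lesssim\norm{b^n(u-w)-b^n(v^n-w)}_*.
\]
The right hand side tends to zero: in \eqref{eq:weak2}, let first $n\to\infty$ and then $r\to0$. Thus $u$ is a regularized solution.

In case (D), let $\tilde v^n$ be the approximations for a second set of data. For $g=b^n$ they lie in $\A(0,\delta)$ with $\delta\lesssim\norm{u_0-\tilde u_0}_\infty+\norm{b-\tilde b}_{\C^\alpha}$, provided this quantity is small. As $\delta(c)$ is a power of $c$, Corollary \ref{cor:stability} gives \eqref{eq:stability} in the limit. If the quantity is not small, \eqref{eq:stability} follows from \eqref{eq:chaining}.

In case (B), Corollary \ref{cor:weaknorm} and \eqref{eq:L2} show that for every admissible $u$,
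\[
\U(u_0,b^n(u-w))\to\U(u_0,b(u-w))\quad\text{in }L^2(\PP;C_tL^2_x).
\]
Moreover, every adapted classical solution is admissible by \eqref{eq:max}. Hence regularized solutions and adapted classical solutions are the same.

\subsection{Pathwise uniqueness}
Let $\tilde u$ be any regularized solution and put $\tilde u^n=\U(u_0,b^n(\tilde u-w))$. Lemma \ref{lem:apriori}\eqref{it:ap1} bounds $K_m(\tilde u^n)$ uniformly in $n$. For $g=b^n$ we have $\tilde u^n\in\A(0,\delta_n)$ with
\[
\delta_n=\norm{b^n(\tilde u-w)-b^n(\tilde u^n-w)}_*,
\]
and $\delta_n\to0$ by \eqref{eq:weak2}. Corollary \ref{cor:stability} gives $\tilde u^n-v^n\to0$. Therefore $\tilde u=u$.

\subsection{Path-by-path uniqueness}
Let $|b|\le M$ and let $\U$ be a compact gradient flow. We work on $C([0,T])$ with the law of $w$ and its completed filtration. The aim is to show that the classical solutions have a largest and a smallest element, and that both are adapted.

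Let $\mathcal B_R$ be the closed set of $\psi\in C([0,T])$ with $\sup|\psi|+\operatorname{Var}\psi\le R$, where $\operatorname{Var}$ is the total variation. We will use that the supremum of a Borel function over the sections of a Borel set in a product of Polish spaces is universally measurable.

\begin{lemma}\label{lem:occupation}
There is $\epsilon>0$ such that for every open $O\subset[0,T]\times\R$ and every $n\in\mathbb N$,
\[
\E\sup_{\psi\in\mathcal B_R}\int_0^T\one_O(t,\psi_t-w_t)\dd t\le C_R\big(2^{-n\epsilon}+2^n|O|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may replace $\one_O$ by a Lipschitz function $g$ with $0\le g\le\one_O$. Choose $\beta=-\nu$ with $\frac{1-H}2<\nu<\frac{1-H}{2H}\wedge1$, so that $\tau+\nu>1$. The potential $g(t,\cdot+\xi)-g(t,\cdot+\xi')$ has $\C^\beta$-norm $\lesssim|\xi-\xi'|^\nu$. Lemma \ref{lem:apriori}\eqref{it:ap1}, for the trivial evolution and $X=0$, gives for every interval $J$ and every $m$
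\[
\Big\|\int_Jg(t,\xi-w_t)-g(t,\xi'-w_t)\dd t\Big\|_{L^m(\PP)}\lesssim|J|^\tau|\xi-\xi'|^\nu.
\]
Let $\Gamma_n=2^{-n}\mathbb Z\cap[-R-1,R+1]$. Let $\Lambda_n$ be the largest ratio of the modulus of this integral to $|J|^\tau|\xi-\xi'|^\nu$, over the $2^n$ dyadic intervals $J\subset[0,T]$ of level $n$ and over $\xi\ne\xi'$ in $\Gamma_n$. There are $\lesssim8^n$ ratios, so $\E\Lambda_n\lesssim8^{n/m}$.

For $\psi\in\mathcal B_R$, let $\psi^n$ be the step function whose value on each such $J$ is the value of $\psi$ at the left endpoint, rounded down to $\Gamma_n$. Then $\sum_J|\psi^n_J-\psi^{n-1}_J|\le R+2$. By H\"older's inequality,
\[
\Big|\int_0^Tg(t,\psi^n_t-w_t)-g(t,\psi^{n-1}_t-w_t)\dd t\Big|\le C_R\Lambda_n2^{-n(\tau+\nu-1)}.
\]
Since $\psi^n\to\psi$ uniformly,
\[
\sup_{\psi\in\mathcal B_R}\int_0^Tg(t,\psi_t-w_t)\dd t\le\sum_{\xi\in\Gamma_n}\int_0^Tg(t,\xi-w_t)\dd t+C_R\sum_{k>n}\Lambda_k2^{-k(\tau+\nu-1)}.
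\]
For large $m$ the last sum has expectation $\lesssim2^{-n\epsilon}$. In the first sum,
\[
\E g(t,\xi-w_t)\le1\wedge\big(t^{-H}\norm{g(t,\cdot)}_{L^1}\big)\le t^{-H/2}\norm{g(t,\cdot)}_{L^1}^{1/2},
\]
and the time integral of the right hand side is $\lesssim|O|^{1/2}$.
\end{proof}

We call a subset of $C_tL^2_x$ \emph{tame} if it is bounded in $W^{1,2}(s,T;L^2_x)$ for every $s>0$.

\begin{lemma}\label{lem:continuity}
For almost every $w$, the map $u\mapsto b(u-w)$ is continuous from every tame set, with the topology of $C_tL^2_x$, into $L^2_tL^2_x$.
\end{lemma}

\begin{proof}
Define the universally measurable function
\[
\omega_{R,\delta}(w,x)=\sup\int_0^T|b(t,x,\psi_t-w_t)-b(t,x,\psi'_t-w_t)|\dd t,
\]
where the supremum runs over $\psi,\psi'\in\mathcal B_R$ with $\norm{\psi-\psi'}_{L^1(0,T)}\le\delta$. Fix $x$. By Lusin's theorem, $b(\cdot,x,\cdot)$ agrees with a continuous function bounded by $M$ outside an open set $O$ of arbitrarily small measure. Hence
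\[
\lim_{\delta\to0}\omega_{R,\delta}(w,x)\le4M\sup_{\psi\in\mathcal B_R}\int_0^T\one_O(t,\psi_t-w_t)\dd t.
\]
By Lemma \ref{lem:occupation}, the limit vanishes almost surely. By Fubini's theorem and dominated convergence, almost every $w$ satisfies $\int_\Omega\omega_{R,\delta}(w,x)\dd x\to0$ as $\delta\to0$, for all $R\in\mathbb N$.

Fix such a $w$, two elements $u,u'$ of a tame set, and $s>0$. The paths $t\mapsto u(t\vee s,x)$ and $t\mapsto u'(t\vee s,x)$ lie in $\mathcal B_R$ for $x$ outside a set of measure $C_sR^{-2}$. Their distance in $L^1(0,T)$ is at most $\delta$ for $x$ outside a set of measure $\lesssim\delta^{-1}\norm{u-u'}_{C_tL^2_x}$. Therefore
\[
\norm{b(u-w)-b(u'-w)}_{L^1_tL^1_x}\lesssim M\big(s+C_sR^{-2}+\delta^{-1}\norm{u-u'}_{C_tL^2_x}\big)+\int_\Omega\omega_{R,\delta}(w,x)\dd x.
\]
Choosing $s$, then $R$, then $\delta$ proves continuity into $L^1_tL^1_x$. This suffices because $b$ is bounded.
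\end{proof}

Fix a path $w$ as in Lemma \ref{lem:continuity}. By the regularity theory of gradient flows \cite[Th\'eor\`eme 3.6]{Bre}, the functions $u=\U(u_0,f)$ with $|f|\le M$ satisfy
\[
\sup_tt\mathcal J(u_t)+\int_0^Tt\norm{\partial_tu_t}_2^2\dd t\le C(u_0,M).
\]
They also satisfy $|u_t-P_{0,t}u_0|\le Mt$ by \eqref{eq:max}. Hence they are equicontinuous in $L^2_x$. At each positive time their values are relatively compact in $L^1_x$ and dominated by one function in $L^2_x$, so they are relatively compact in $L^2_x$. By the theorems of Arzel\`a--Ascoli and Mazur, their closed convex hull $\mathcal K$ is compact in $C_tL^2_x$. It is also tame. Schauder's theorem on $\mathcal K$ now shows that the set $\Sigma(w)$ of classical solutions is nonempty. It is a closed subset of $\mathcal K$, hence compact.

\emph{Extremal solutions.} Given $u^1,u^2\in\Sigma(w)$, Schauder's theorem also yields $v\in\mathcal K$ with
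\[
v=\U(u_0,f),\qquad f=\max_{i=1,2}b\big((v\vee u^i)-w\big),
\]
because the functions $v\vee u^i$ with $v\in\mathcal K$ form a tame set. On $\{u^i>v\}$ we have $f\ge b(u^i-w)$. So \eqref{eq:kato} gives $(u^i-v)_+=0$ for $i=1,2$. It follows that $f=b(v-w)$. Thus $v$ is a classical solution lying above $u^1$ and $u^2$. Consequently, a maximizer $\overline u$ of $\int_0^T\!\int_\Omega u\dd x\dd t$ over $\Sigma(w)$ is the largest element of $\Sigma(w)$. In the same way there is a smallest element $\underline u$.

\emph{Adaptedness.} Let $\Sigma_t(w)$ be the set of classical solutions on $[0,t]$. It depends only on $w|_{[0,t]}$. Its graph is Borel, since $(w,u)\mapsto b(u-w)\in L^2_tL^2_x$ is Borel by a monotone class argument. Every $u\in\Sigma_t(w)$ extends to an element of $\Sigma(w)$: apply Schauder's theorem to
\[
v\mapsto\U\big(u_0,\one_{[0,t]}b(u-w)+\one_{(t,T]}b(v-w)\big).
\]
Hence, for almost every $w$ and every nonnegative $\varphi\in L^2_x$,
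\[
(\overline u_t,\varphi)=\sup\{(u_t,\varphi):u\in\Sigma_t(w)\}.
\]
The right hand side is a universally measurable function of $w|_{[0,t]}$. So $\overline u$ is adapted, and likewise $\underline u$. Pathwise uniqueness now gives $\overline u=\underline u$ almost surely. This means that $\Sigma(w)$ is a singleton for almost every $w$, and Theorem \ref{thm:abstract} is proved.

\subsection{The $p$-Laplace equation}
Theorem \ref{thm:bounded} is case (B) of Theorem \ref{thm:abstract} for the compact gradient flow of $\mathcal J(y)=\frac1p\int_\Omega|\nabla y|^p\dd x$, $y\in V$.

By Lemma \ref{lem:smoothing} this flow is also smoothing. To deduce Theorem \ref{thm:distr} from case (D), it remains to show that an admissible $u$ is a regularized solution exactly when it has paths in $L^p(0,T;V)$ and satisfies \eqref{eq:weakdistr}. Let $I^n_t=\int_0^tb^n(u-w)\dd r$. Lemma \ref{lem:apriori}\eqref{it:ap1}, for the trivial evolution and $X=u$, gives
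\[
\norm{(I^n-I^k)_t-(I^n-I^k)_s}_{\LL^m}\lesssim\norm{b^n-b^k}_{\C^\beta}(t-s)^\tau
\]
for every $m$. By Kolmogorov's criterion, $I^n$ converges in probability to a limit $I$ in $C^\gamma_tL^2_x$ for each $\gamma\in(1/2,\tau)$. By Lemma \ref{lem:young}, $u^n=\U(u_0,b^n(u-w))$ converges in probability in $C_tL^2_x$ to the unique weak solution $\hat u$ with driver $I$. Since $u^n_t-P_{0,t}u_0$ is uniformly bounded in $\LL^4$, we also have $\sup_t\norm{u^n_t-\hat u_t}_{\LL^2}\to0$. Both notions of solution therefore amount to $u=\hat u$. This proves Theorem \ref{thm:distr}.

\section{Appendix}

\subsection*{Verification of Example \ref{ex:main}}

\subsubsection*{Ill-posedness without noise}
Let $b=\one_{(0,\infty)}$. Then $0$ is a solution. So is $\U(0,1)$, provided it is positive for $t>0$. For Neumann conditions it equals $t$. For Dirichlet conditions, let $\psi\in W^{1,p}_0(\Omega)$ solve $-\Div S(\nabla\psi)=1$; this function is bounded and positive. The function $\epsilon t\psi$ solves the equation with forcing $\epsilon\psi+(\epsilon t)^{p-1}$, which is at most $1$ for small $\epsilon$. By comparison, $\U(0,1)_t\ge\epsilon t\psi>0$. Delaying the departure from zero gives infinitely many solutions.

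If $b=\one_{(-\infty,0]}-\one_{(0,\infty)}$, then $\xi b(\xi)\le0$, and testing with $u$ forces $u=0$. This is not a solution, since $b(0)=1$.

\subsubsection*{The singular potential}
For $\eta\in(-2,0)$, the principal value $g$ of $|\xi|^{\eta-1}\xi$ is homogeneous of degree $\eta$, and $G_1g$ is bounded. Hence $\norm{G_rg}_{L^\infty}=Cr^{\eta/2}$. The cutoff changes $g$ by a bounded function, so $b\in\C^\eta$. Condition \eqref{eq:range} with $\alpha=\eta$ reads $H<1/(1-2\eta)$.

\subsubsection*{Optimality of the threshold}
For Brownian SDEs, related phenomena below regularity $-1/2$ are known; see \cite{KP}. We give a direct computation for all $H$. Let $\nu=\frac1{2H}-\frac12$. Then $\norm{g^n}_{\C^\alpha}\lesssim n^{\nu+\alpha}$, which tends to zero for $\alpha<-\nu$.

The solution $u^n$ is constant in space. Put $r=n^{1/H}t$, $\vartheta_r=nu^n_t$, $W_r=nw_t$ and $\epsilon=n^{-\nu}$. Then $W$ is a fractional Brownian motion and
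\[
\vartheta_r'=\epsilon\cos(\vartheta_r-W_r+r).
\]
Let $\ell=\epsilon^{-1/4}$ and $r\ge\ell$, and put $\chi_s=\vartheta_{r-\ell}-W_s+s$. Since $|\vartheta'|\le\epsilon$, Taylor's formula gives
\[
\vartheta_r'=\epsilon\cos\chi_r-\frac{\epsilon^2}2\int_{r-\ell}^r\sin(\chi_r-\chi_s)+\sin(\chi_r+\chi_s)\dd s+O(\epsilon^3\ell^2).
\]
The Mandelbrot--van Ness kernel is nonnegative on $[r-\ell,r]$. So the variances of $W_r$ and of $W_r+W_s$, conditionally on the past at time $r-\ell$, are $\gtrsim\ell^{2H}$. It follows that $\E\cos\chi_r$ and $\E\sin(\chi_r+\chi_s)$ are smaller than any power of $\epsilon$. Furthermore $\E\sin(\chi_r-\chi_s)=\sin(r-s)e^{-(r-s)^{2H}/2}$. Uniformly in $r\ge\ell$ we obtain
\[
\E\vartheta_r'=-(c_*+o(1))\epsilon^2,\qquad c_*=\frac12\int_0^\infty\sin(s)\,e^{-s^{2H}/2}\dd s.
\]
The constant $c_*$ is positive because the exponential is strictly decreasing. The range $r\le\ell$ contributes at most $\epsilon\ell/n$ to $u^n_t$. Since $\epsilon^2n^{1/H-1}=1$, we conclude that $\E u^n_t\to-c_*t$.

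\subsection*{Smoothing by the $p$-Laplace flow}
\begin{lemma}\label{lem:smoothing}
For every $p\in(1,\infty)$ and either boundary condition, the $p$-Laplace flow satisfies \eqref{eq:smoothing} whenever $2\le q<\infty$ and $q>d/p$.
\end{lemma}

\begin{proof}
Write $P_h=P_{0,h}$ and $A=\partial\mathcal J$. For $h>0$, the right derivative of $P_hy$ exists in $L^2_x$ and equals $-AP_hy$ \cite{Bre}. We claim that
\[
\norm{AP_hy}_q\lesssim h^{-1}\norm y_q.
\]
For $p=2$ this is the analyticity of symmetric sub-Markov semigroups on $L^q$ \cite{Ste}. For $p\ne2$ we use the homogeneity argument of \cite{BeC81}. If $\lambda=\mu^{p-2}$, then $P_{\lambda h}y=\mu^{-1}P_h(\mu y)$. By \eqref{eq:Lm}, $\norm{P_{\lambda h}y-P_hy}_q\le2|1-\mu^{-1}|\norm y_q$. Divide by $(\lambda-1)h$ and let $\lambda\downarrow1$.

For $q>d/p$, elliptic regularity provides $\theta\in(0,1)$ such that
\[
[v]_{C^\theta(\overline\Omega)}\lesssim1+\norm{Av}_q^{1/(p-1)}.
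\]
For Dirichlet conditions see \cite[Chapter 4]{LU}. For Neumann conditions, \cite[Section 3]{Nit} gives this bound with an additional term $\norm v_p$. After subtracting the mean of $v$, that term is $\lesssim\norm{Av}_q^{1/(p-1)}$, by testing with $v$ and the Sobolev--Poincar\'e inequality. Now take $v=P_hy$.
\end{proof}

\subsection*{An energy estimate for H\"older drivers}
Let $\gamma\in(1/2,1)$ and $I\in C^\gamma_tL^2_x$ with $I_0=0$. A \emph{weak solution with driver $I$} is a function $u\in C_tL^2_x\cap L^p(0,T;V)$ with $u_t=u_0+\int_0^t\Div S(\nabla u_r)\dd r+I_t$ in $V'$. Such equations were solved in \cite{BW24}. We include a short proof, along the same lines, of the statement we need.

\begin{lemma}\label{lem:young}
Let $I^n$ be Lipschitz drivers converging to $I$ in $C^\gamma_tL^2_x$. Then the weak solutions with drivers $I^n$ converge in $C_tL^2_x$, and their limit is the only weak solution with driver $I$.
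\end{lemma}

\begin{proof}
Consider first any $z\in C_tL^2_x\cap L^p(0,T;V)$ with $z_t=z_0+\int_0^t\Div F\dd r+I_t$ in $V'$, where $F\in L^{p'}_tL^{p'}_x$. Write $I_{r,s}=I_s-I_r$ and let $[I]$ be the H\"older seminorm. Testing the increment over $[r,r+h]$ with $z_{r+h}-z_r$ gives
\[
\int_0^{T-h}\norm{z_{r+h}-z_r}_2^2\dd r\lesssim hQ^2,\qquad Q^2:=\norm F_{L^{p'}_tL^{p'}_x}\norm{\nabla z}_{L^p_tL^p_x}+[I]^2.
\]
Fix $t$ and let $J_h=h^{-1}\int_0^{t-h}(z_r,I_{r,r+h})\dd r$. Splitting $I_{r,r+2h}$ at its midpoint, we find
\[
2h(J_h-J_{2h})=\Big(\int_0^h+\int_{t-2h}^{t-h}\Big)(z_r,I_{r,r+h})\dd r+\int_h^{t-h}(z_r-z_{r-h},I_{r,r+h})\dd r.
\]
Hence $|J_h-J_{2h}|\lesssim h^{\gamma-1/2}[I](Q+\norm z_{C_tL^2_x})$. This is summable along $h=2^{-k}t$, and $J_t=0$.

Next test the increment with $z_{r+h}+z_r$, divide by $h$, integrate over $r\in[0,t-h]$, and let $h=2^{-k}t\to0$. The driver contributes $2J_h+O(h^{\gamma-1/2})$. We obtain
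\begin{equation}\label{eq:youngenergy}
\norm{z_t}_2^2+2\int_0^t\!\int_\Omega F\cdot\nabla z\dd x\dd r\le\norm{z_0}_2^2+C[I]\big(Q+\norm z_{C_tL^2_x}\big).
\end{equation}

For a weak solution $u$, Young's inequality turns \eqref{eq:youngenergy} into
\[
\norm u_{C_tL^2_x}^2+\norm{\nabla u}_{L^p_tL^p_x}^p\lesssim\norm{u_0}_2^2+[I]^2.
\]
For weak solutions $u,u'$ whose drivers $I,I'$ lie in a bounded set, \eqref{eq:youngenergy} then gives
\[
\norm{u-u'}_{C_tL^2_x}^2+\int_0^T\!\int_\Omega\big(S(\nabla u)-S(\nabla u')\big)\cdot\nabla(u-u')\dd x\dd t\lesssim[I-I'].
\]
This proves uniqueness. Together with the standard monotonicity inequalities for $S$, it also shows that the solutions with drivers $I^n$ are Cauchy in $C_tL^2_x\cap L^p(0,T;V)$. Their limit is a weak solution with driver $I$.
\end{proof}

\end{document}
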